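\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ram}{\operatorname{Ram}}
\newcommand{\lig}{\operatorname{LieGriess}}
\newcommand{\com}{\operatorname{Com}}
\newcommand{\tree}{\operatorname{Tree}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
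\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem*{question}{Question}

\title{On logarithmic forms, Cayley trees and the Ramanujan operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logarithmic forms on $\Mb_{0,n+1}$ with values in the log canonical bundle are presented by generators and relations. In particular, the log bicanonical forms have a natural basis indexed by the $n^{n-2}$ labelled trees. This solves Chapoton's problem of finding a geometric origin for the algebras attached to the Ramanujan operad: their $12$-term relations are the cusp forms of $\Mb_{0,5}$. The dual operad is the coproduct of Chapoton's operad $\lig$ and a free operad. The insertion operad of unrooted trees is shown to be free and cyclic, and its algebras are exactly the weight two spaces of graded vertex algebras with $V_0=\CC$ and $V_1=0$.
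\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Several classical operads are dual to spaces of differential forms. By the theorems of Arnold \cite{arnold} and Cohen \cite{cohen}, the forms $d\log(x_i-x_j)$ generate the dual of the Gerstenhaber operad, and their only relation has three terms. The forms of top degree are the sections of the log canonical bundle $\kappa$ of $\Mb_{0,n+1}$. They are spanned by products over the edges of trees, and they are dual, up to signs, to the Lie operad \cite{getzler,kt}.

In \cite{chapoton}, Chapoton introduced the Ramanujan operad $\ram$, a cooperad $\sR$ of algebras given by generators $a_{ij},b_{ij}$ and relations, and a morphism $\rho$ from $\ram$ to $\sR^*$. He noticed that some of the relations are satisfied by the forms
\begin{equation}\label{forms}
a_{ij}=\frac1{x_i-x_j},\qquad b_{ij}=d\Bigl(\frac1{x_i-x_j}\Bigr).
\end{equation}
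He suggested that $\sR(I)$ is a quotient of the algebra generated by these forms, and singled out as the main problem the search for a geometric explanation of the relations. Two of these relations have $12$ terms and do not hold for the forms (\ref{forms}). The dimensions of $\ram$ were later computed by Dotsenko and Khoroshkin \cite{dk}. Similar algebras for the bi-Hamiltonian operad were studied in \cite{bdk}, where the lack of a geometric model is again pointed out.

This article solves the problem by an analogue of Arnold's theorem. Once the $12$-term relations are omitted, the connected part of Chapoton's algebra is exactly the space of logarithmic forms with values in $\kappa$, on $\Mb_{0,n+1}$ with one more direction for the scale (Theorem \ref{main}). In top degree, this says that the functions
\begin{equation}\label{fT}
f_T=\prod_{\{i,j\}\in T}\frac1{(x_i-x_j)^2},
\end{equation}
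where $T$ runs over all trees on $\{1,\dots,n\}$, form a basis of $H^0(\Mb_{0,n+1},\kappa^2)$. This space is the degree two part of the log canonical ring studied by Keel and Tevelev \cite{kt}. The square roots of the $f_T$, known in physics as Cayley functions \cite{ghz}, only span a space of dimension $(n-1)!$.

Under this isomorphism, cocomposition is restriction to the boundary. The $12$-term relations are the first sections that vanish on the whole boundary, and the two relations of the operad $\lig$, from which $\ram$ is built, come from $H^1(\mathbb P^1,\cO(-2))$. There are no other relations in the whole dual operad (Theorem \ref{operad}).

The basis (\ref{fT}) also has a meaning for vertex algebras. Their weight one part is well known to be a Lie algebra. When it vanishes, the weight two part is a commutative algebra, called the Griess algebra, and Roitman \cite{roitman} proved that no further identity holds in general. This product is shown here to be the first of a family of operations indexed by trees, and all the identities between these operations are determined (Theorem \ref{vertex}).

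\smallskip

Conventions are fixed in the first section. In the second one, the abstract algebras are embedded in differential forms by means of a Hopf algebra of rooted trees. This is the main step. The third section identifies the image, and the fourth describes the dual operad. Vertex algebras come last. The surjectivity of $\rho$, which is also asked in \cite{chapoton}, is neither used nor considered.

\section{Species and Hopf algebras}

The ground field is $\CC$. Vector spaces are graded by a \emph{degree}, which will be the degree of differential forms and which governs the Koszul signs. A second grading, called the \emph{weight}, has no effect on signs.

A species is a functor from finite sets and bijections to graded vector spaces. Algebras and Hopf algebras in species are taken for the product
\[
(A\otimes B)(I)=\bigoplus_{I=J\sqcup K}A(J)\otimes B(K).
\]
The generating series of $A$ is $\sum_{n,p}\dim A(\{1,\dots,n\})^p\,s^pt^n/n!$, where $p$ is the degree. It is denoted by the same letter as the species. If $A(\emptyset)=0$, the free commutative algebra $\Sym A$ has series $\exp A$.

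Let $Z$ be a commutative Hopf algebra in species, with finite-dimensional components and $Z(\emptyset)=\CC$. Let $Z_+$ be its augmentation ideal and $Q(Z)=Z_+/Z_+^2$. The map $\Delta-\Delta^{\mathrm{op}}$ induces a Lie cobracket $\delta$ on $Q(Z)$. Two standard facts will be used.
\begin{itemize}
\item[(H1)] The map $\Sym Q(Z)\to\gr Z=\bigoplus_kZ_+^k/Z_+^{k+1}$ is an isomorphism.
\item[(H2)] Every element of $Q(Z)$ killed by $\delta$ is the class of a primitive element.
\end{itemize}
Indeed, $Z^*$ is the enveloping algebra $U$ of $\mathfrak g=Q(Z)^*$ by the Milnor--Moore theorem \cite{mm}. Then (H1) is dual to the Poincar\'e--Birkhoff--Witt theorem, and (H2) to the equality $U_+/U_+^2=\mathfrak g/[\mathfrak g,\mathfrak g]$. The version for species follows from the usual one by evaluating the Schur functors on a vector space of degree two and taking multilinear parts.

For a non-empty subset $J$ of $I$, put $I/J=(I\setminus J)\sqcup\{\star\}$. The cocompositions of a cooperad $\mathcal C$ are written $\Theta_J\colon\mathcal C(I)\to\mathcal C(I/J)\otimes\mathcal C(J)$. Operads and cooperads vanish on the empty set and are equal to $\CC$ on singletons. The bar complex of such an operad is graded by the number of inner vertices of its trees. Its homology for one vertex is the space of generators of a minimal presentation, and its homology for two vertices is the space of relations, see \cite[Chapter 6]{lv}.

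\section{The cooperad of coloured trees}

In this section, the algebras of \cite{chapoton} are considered without their $12$-term relations. Their dimensions are computed, and their connected parts are embedded in differential forms.

\subsection{Generators and relations}

Let $I$ be a finite set. Take the free graded-commutative algebra on generators $a_{ij}=-a_{ji}$ of degree $0$ and $b_{ij}=-b_{ji}$ of degree $1$, for $i\ne j$ in $I$, all of weight $1$. It has a differential $d$ with $da_{ij}=b_{ij}$. A monomial is seen as a graph on $I$ with edges coloured by $a$ and $b$. Put
\[
q_{ijk}=a_{ij}a_{jk}+a_{jk}a_{ki}+a_{ki}a_{ij}.
\]
Let $\sG(I)$ be the quotient by all $q_{ijk}$, all $dq_{ijk}$ and all monomials containing a cycle. A double edge counts as a cycle. For a subset of $I$ with four elements, put
\begin{equation}\label{twelve}
w_2=\sum b_{ij}a_{jk}b_{k\ell},\qquad w_3=\sum b_{ij}b_{jk}b_{k\ell},
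\end{equation}
where $(i,j,k,\ell)$ runs over its $12$ orderings up to reversal. By \cite[Lemma 1]{chapoton}, the algebra $\sR(I)$ is the quotient of $\sG(I)$ by the elements (\ref{twelve}).

Let $\sC(I)$ be the part of weight $|I|-1$ of $\sG(I)$. It is the span of the coloured trees on $I$, modulo the elements $q_{ijk}m$ and $(dq_{ijk})m$, where $m$ is a forest with three components, containing $i$, $j$ and $k$ respectively. As the relations respect connected components,
\begin{equation}\label{blocks}
\sG(I)=\bigoplus_{\Pi}\ \bigotimes_{J\in\Pi}\sC(J),
\end{equation}
where $\Pi$ runs over the partitions of $I$.

The cocomposition $\Theta_J$ of \cite{chapoton} is the morphism of algebras that sends an edge inside $J$ to the second factor and any other edge to its image in $I/J$. It commutes with $d$ and it is well defined on $\sG$. Indeed, a cycle gives a cycle in one of the factors, and the only non-obvious case for $q_{ijk}$ is $i\notin J$ and $j,k\in J$, where the image is $(a_{i\star}+a_{\star i})\otimes a_{jk}-a_{i\star}^2\otimes1=0$. For a coloured tree $T$,
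\begin{equation}\label{coco}
\Theta_J(T)=
\begin{cases}
\pm\,T/J\otimes T|_J&\text{if $T|_J$ is connected},\\
0&\text{otherwise},
\end{cases}
\end{equation}
with the Koszul sign. So $\sG$ is a Hopf cooperad and $\sC$ is a subcooperad.

\subsection{A Hopf algebra of rooted trees}

Put $Z(I)=\sC(I\sqcup\{0\})$. Trees are multiplied by gluing them at the vertex $0$. Define $\Delta_{J,K}\colon Z(J\sqcup K)\to Z(J)\otimes Z(K)$ as $\Theta_{J\sqcup\{0\}}$, with the two factors exchanged and $\star$ renamed $0$. Since the maps $\Theta$ are multiplicative and coassociative, $Z$ is a commutative Hopf algebra in species. Its coproduct is that of Connes and Kreimer \cite{ck}: the first factor is a subtree containing $0$ and the second one is made of the remaining branches. Write $Q=Q(Z)$.

Let $X(I)=\bigoplus_{r\in I}\sC(I)$. It is spanned by pairs $(f,r)$, where $r$ is called the root. Define $\alpha\colon X\to Z$ and a product on $X$ by
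\[
\alpha(f,r)=a_{0r}f,\qquad (f,i)*(g,j)=(a_{ij}fg,i)+(a_{ji}fg,j).
\]
For $y=(f,i)$ and $y'=(g,j)$, the relation $q_{0ij}fg=0$ reads
\begin{equation}\label{shuffle}
\alpha(y)\alpha(y')=\alpha(y*y').
\end{equation}
Therefore $B=\CC\oplus\alpha(X)$ is a subalgebra of $Z$. The description of the coproduct shows that $\Delta B\subset B\otimes Z$. Put $P=B_+/B_+^2$.

\begin{lemma}\label{indec}
The map $\alpha$ is injective. If $|I|\ge2$, no non-zero element of $B(I)$ is primitive. The map $(p,p')\mapsto p+dp'$ is a bijection from $P\oplus P$ to $Q$.
\end{lemma}

\begin{proof}
Let $y=\sum_r(f_r,r)$. Then $\Delta_{\{r\},I\setminus\{r\}}\,\alpha(y)=a_{0r}\otimes f_r$, where $r$ is renamed $0$ in $f_r$. This gives the first two statements. It follows that $P=X/(X*X)$.

Put $\beta(f,r)=b_{0r}f$. A tree on $I\sqcup\{0\}$ is in a unique way a product of trees in which $0$ is a leaf. The relations whose three indices are different from $0$ take place inside one branch, and are those of $X$. So $Z$ is the quotient of the free commutative algebra on two copies $\alpha(X)$ and $\beta(X)$ of $X$ by the elements $q_{0ij}fg$ and $(dq_{0ij})fg$.

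Since $d\alpha(f,r)=\beta(f,r)+\alpha(df,r)$, the generators $\beta(y)$ can be replaced by the $d\alpha(y)$. Likewise, the relations $(dq_{0ij})fg$ can be replaced by the $d(q_{0ij}fg)$. The relations are now (\ref{shuffle}) and its differential. Modulo products, they become $\alpha(X*X)=0$ and $d\alpha(X*X)=0$, which is the last statement.
\end{proof}

From now on, one writes $Q=P\oplus dP$.

\begin{prop}\label{dimC}
If $|I|=n\ge2$, then
\begin{equation}\label{dim}
\sum_p\dim\sC(I)^p\,s^p=(1+s)\prod_{j=2}^{n-1}(j+ns).
\end{equation}
\end{prop}

\begin{proof}
The map $\Sym P\to\gr B$ is onto. It is also injective, because its composite with $\gr B\to\gr Z=\Sym(P\oplus dP)$ is. The generating series therefore satisfy $1+X=\exp P$ and $Z=\exp((1+s)P)$. By definition $X=tZ$. Hence
\begin{equation}\label{series}
Z=(1+X)^{1+s},\qquad X=t(1+X)^{1+s}.
\end{equation}
By Lagrange inversion, the coefficient of $t^n$ in $X$ is $\frac1n\binom{n+ns}{n-1}$. Multiplying by $(n-1)!$ gives (\ref{dim}).
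\end{proof}

\begin{lemma}\label{cobracket}
If $|I|\ge2$, the cobracket $\delta$ is injective on $P(I)$.
\end{lemma}

\begin{proof}
Let $\pr\colon Z\to Q/P$ be the projection, which kills $1$ and $Z_+^2$. The map
\[
\vartheta=(\pr\otimes\,\mathrm{id})\Delta\colon Z\to(Q/P)\otimes Z
\]
is a derivation. It vanishes on $B$, because $\Delta B\subset B\otimes Z$.

Its kernel is in fact equal to $B$. On $\gr Z=\Sym(P\oplus dP)$, it induces the derivation sending a generator $z$ to $\pr(z)\otimes1$. This is the differential with respect to the variables in $dP$, whose kernel is $\Sym P$. So an element of $Z_+^k$ killed by $\vartheta$ is congruent to an element of $B$ modulo $Z_+^{k+1}$. Subtract this element and repeat. The process stops since $Z_+^k(I)=0$ for $k>|I|$.

Now let $p\in P(I)$ with $\delta p=0$. By (H2), it is the class of a primitive element $z$. Then $\vartheta z=\pr(z)\otimes1=0$, so $z\in B(I)$. By Lemma \ref{indec}, $z=0$.
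\end{proof}

\subsection{Linear independence}

Write $x_{ij}=x_i-x_j$. Let $\sF(I)$ be the algebra of differential forms generated by the $x_{ij}^{\pm1}$ and the $dx_{ij}$. Both $x_i$ and $dx_i$ are given weight $-1$. The forms (\ref{forms}) satisfy $q_{ijk}=dq_{ijk}=0$, so they define a linear map $\ev\colon\sC(I)\to\sF(I)$.

\begin{prop}\label{inj}
The map $\ev$ is injective.
\end{prop}

\begin{proof}
The idea is to send $Z$ to a shuffle algebra by taking polar parts. There, contraction with the translation vector field relates the two summands of $Q$.

Let $\Sh_0(I)$ be the space of functions on the total orders of $I$. This is a commutative Hopf algebra in species, with
\[
(fg)(\sigma)=f(\sigma|_J)\,g(\sigma|_K),\qquad(\Delta_{J,K}f)(\sigma,\sigma')=f(\sigma\sigma').
\]
Let $W$ be the span of the $x^{-k}$ and the $x^{-k}dx$ for $k\ge1$, and put $\Sh(I)=\Sh_0(I)\otimes W^{\otimes I}$. The same formulas make $\Sh$ a commutative Hopf algebra. It inherits (H1) from $\Sh_0$, and $Q(\Sh)(I)=Q(\Sh_0)(I)\otimes W^{\otimes I}$.

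Let $z\in Z(I)$ and let $\sigma=(i_1,\dots,i_n)$ be an order of $I$. Set $x_0=0$ and $dx_0=0$ in $\ev(z)$, and expand in the domain $|x_{i_1}|\ll\dots\ll|x_{i_n}|$. Keep only the monomials in which every $x_i$ has a negative exponent. By homogeneity there are finitely many, and their sum is an element $\Phi(z)(\sigma)$ of $W^{\otimes I}$. This defines a morphism of algebras $\Phi\colon Z\to\Sh$.

Let $\Delta^0_{J,K}$ be the component of the coproduct of $\Sh$ whose two factors have weights $|J|$ and $|K|$. Then
\begin{equation}\label{compat}
\Delta^0\Phi=(\Phi\otimes\Phi)\Delta .
\end{equation}
To see this, take a coloured tree $T$ and an order in which $J$ comes first. Multiply $x_j$ and $dx_j$ by $\epsilon$ for all $j\in J$. The left side of (\ref{compat}) is obtained from the coefficient of $\epsilon^{-|J|}$. Each edge inside $J\sqcup\{0\}$ gives a factor $\epsilon^{-1}$. The other edges are regular at $\epsilon=0$, where their ends in $J$ are moved to $0$. There are at most $|J|$ edges of the first kind, with equality exactly when they form a tree on $J\sqcup\{0\}$. So the coefficient is given by (\ref{coco}), as claimed.

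Let $N$ be the kernel of the induced map $Q\to Q(\Sh)$. By (H1), it is enough to prove that $N=0$, since then $\gr\Phi$ is injective.

Let $\iota$ be the contraction with the vector field $\sum_{i\in I}\partial/\partial x_i$ and let $\tau=\iota d+d\iota$ be the Lie derivative. These operators commute with expansions and with taking polar parts. They act on $W^{\otimes I}$, hence on $Q(\Sh)(I)$. The space $W^{\otimes I}$ is a free module over the polynomial ring in the $\partial/\partial x_i$. Therefore $\tau$ is injective on $Q(\Sh)(I)$. For $y\in X(I)$, the form $\ev\alpha(y)$ involves only the differentials $dx_{ij}$ with $i,j\in I$, so it is killed by $\iota$. It follows that
\[
\iota\,\Phi(p+dp')=\tau\,\Phi(p')\qquad\text{for }p,p'\in P(I).
\]
Thus, if $p+dp'$ is in $N$, so is $p'$, and then so is $p$. It remains to show that $N\cap P=0$.

This is done by induction on $|I|$. If $I=\{i\}$, the space $P(I)$ is spanned by $a_{0i}$, whose image is $-x_i^{-1}\neq0$. Let $|I|\ge2$ and assume that $N$ vanishes on smaller sets. If $p\in N(I)\cap P(I)$, then $(\Phi\otimes\Phi)\delta p=0$ by (\ref{compat}). Hence $\delta p=0$ by induction, and $p=0$ by Lemma \ref{cobracket}.
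\end{proof}

\section{Logarithmic forms}

In this section, the image of $\ev$ is identified with the space of sections of a vector bundle.

\subsection{A vector bundle and its boundary values}

Let $|I|=n\ge2$. Let $\Mb_I\simeq\Mb_{0,n+1}$ be the moduli space of stable rational curves marked by $I\sqcup\{\infty\}$. Its interior $M_I$ is the space of distinct points $(x_i)_{i\in I}$ of $\CC$ modulo affine maps. Its boundary $D$ has simple normal crossings, with components $D_J=\Mb_{I/J}\times\Mb_J$ for $2\le|J|<n$. Let $\Omega^p$ be the bundle of $p$-forms with logarithmic poles along $D$. Let $\cK$ be the canonical bundle and $\kappa=\Omega^{n-2}=\cK(D)$.

Number the elements of $I$ and put
\[
E=\Omega^1\oplus\cO\,d\log x_{12},\qquad\cH_I=\Lambda^\bullet E\otimes\kappa,\qquad\sH(I)=H^0(\Mb_I,\cH_I).
\]
For a singleton, put $\sH(I)=\CC$. The bundle $E$ does not depend on the numbering, since each $d\log(x_{ij}/x_{12})$ is a section of $\Omega^1$. The sections of $\Lambda^\bullet E$ over $M_I$ are the elements of weight $0$ of $\sF(I)$. Multiplication by $\vol_I=dx_{12}\,dx_{23}\cdots dx_{n-1,n}$ identifies the functions of weight $n-1$ with the sections of $\det E=\kappa$. So the sections of $\cH_I$ over $M_I$ are identified with the elements of weight $n-1$ of $\sF(I)$. The signs in relabellings and restrictions will always be those given by $\sF(I)$.

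For $f\in\sF(I)$ and $J\subset I$, let $f_J(\epsilon)$ be the Laurent series in $\epsilon$ obtained by the substitution
\begin{equation}\label{subst}
x_j\mapsto x_\star+\epsilon x_j,\qquad dx_j\mapsto dx_\star+\epsilon\,dx_j\qquad(j\in J).
\end{equation}

\begin{lemma}\label{boundary}
The restriction of $\cH_I$ to $D_J$ is $\cH_{I/J}\boxtimes\cH_J$. A form $f$ of weight $n-1$ is regular along $D_J$ if and only if $f_J(\epsilon)=O(\epsilon^{1-|J|})$. Its restriction is then the coefficient of $\epsilon^{1-|J|}$.
\end{lemma}

\begin{proof}
The kernel of the residue map $\Omega^1|_{D_J}\to\cO$ is the bundle of logarithmic $1$-forms of $D_J$. For $i\notin J$ and distinct $j,j'\in J$, the form $d\log(x_{jj'}/x_{ij})$ has residue $1$. So $E|_{D_J}$ is the sum of this kernel and of two trivial bundles generated by $d\log x_{ij}$ and $d\log x_{jj'}$. This identifies it with the direct sum of the bundles $E$ of the two factors.

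Under (\ref{subst}), the divisor $D_J$ has equation $\epsilon=0$, and the identification above is obtained by setting $\epsilon=0$. So the order along $D_J$ of a form of weight $0$ is its order in $\epsilon$. It remains to note that $\vol_I$ becomes $\pm\epsilon^{|J|-1}\vol_{I/J}\vol_J$.
\end{proof}

Leading coefficients along nested or disjoint subsets can be taken in any order, so restriction to the boundary makes $\sH$ a cooperad. A tree has at most $|J|-1$ edges inside $J$, and the leading coefficient of its form is given by (\ref{coco}). Therefore $\ev$ is a morphism of cooperads from $\sC$ to $\sH$.

\subsection{Dimensions}

The next proof uses filtrations coming from forgetful maps, in the manner of \cite{kt}. Related vanishing theorems for general hyperplane arrangements can be found in \cite{cl}.

\begin{prop}\label{dimH}
The bundle $\cH_I$ has no higher cohomology, and the graded dimension of $\sH(I)$ is given by (\ref{dim}).
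\end{prop}

\begin{proof}
Let $\pi\colon\Mb_{0,n+2}\to\Mb_{0,n+1}$ be the universal curve. Let $L$ be its relative dualizing sheaf twisted by the marked sections. This is also the cotangent line at the last point. One has an exact sequence
\begin{equation}\label{cotangent}
0\to\pi^*\Omega^1\to\Omega^1\to L\to0 .
\end{equation}
For $m\ge0$, one has $R^1\pi_*L^m=0$, and $U_m=\pi_*L^m$ is a vector bundle.

The bundle $U_m$ of $\Mb_{0,n+2}$ has a filtration with quotients
\begin{equation}\label{filtr}
\pi^*U_m,\quad L^{m-1},\ \dots,\ L,\ \cO .
\end{equation}
It is given by the order of vanishing along the last marked section. Indeed, the sections vanishing to order $m$ have no pole there, so they come from the curve obtained by forgetting this point and stabilizing. The other quotients are as stated because the log dualizing sheaf is trivial along the section, whose conormal bundle is $L$.

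By (\ref{cotangent}) and (\ref{filtr}), any tensor product of bundles $\Omega^p$ and $U_m$ has a filtration with quotients $\pi^*\mathcal V\otimes L^m$, where $\mathcal V$ is such a product on the base and $m\ge0$. Their derived direct images are $\mathcal V\otimes U_m$. By induction on $n$, none of these products has higher cohomology.

It remains to compute Euler characteristics. Put $\lambda=\sum_ps^p[\Omega^p\otimes\kappa]$. For a polynomial $g=\sum g_mL^m$, put $U_g=\sum g_m[U_m]$ and $\nabla g=(g(L)-g(1))/(L-1)$. Let $c=L(1+sL)$. In $K$-theory, (\ref{cotangent}) and (\ref{filtr}) give
\[
\lambda=c\,\pi^*\lambda,\qquad U_g=\pi^*U_g+\nabla g .
\]
So the quantities $\chi_n(g_1,\dots,g_r)=\chi(\Mb_{0,n+1},\lambda\,U_{g_1}\cdots U_{g_r})$ satisfy
\[
\chi_{n+1}(g_1,\dots,g_r)=\sum_{S\subset\{1,\dots,r\}}\chi_n\Bigl((g_i)_{i\notin S},\ c\prod_{i\in S}\nabla g_i\Bigr).
\]
Moreover $\chi_2(g_1,\dots,g_r)=\prod_i(g_i(1)+g_i'(1))$, since $U_m$ has rank $m+1$ on $\Mb_{0,3}$.

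Start from the empty list and apply the recursion $n-2$ times. Each step creates a vertex, whose children are the elements of $S$. So $\chi_n=\chi(\Mb_{0,n+1},\lambda)$ is a sum over the rooted forests on $\{1,\dots,n-2\}$ in which each vertex is larger than its children. A tree carries the polynomial $g=c\prod\nabla g_i$, where the $g_i$ are carried by the branches at its root, and contributes the factor $g(1)+g'(1)$. Let $G(t,L)$ be the exponential generating series of the polynomials of all trees, and put $u=G(t,1)$. Then
\begin{equation}\label{ode}
\partial_tG=c\,\exp(\nabla G),\qquad G(0,L)=0 .
\end{equation}
Using (\ref{ode}) at $L=1$, one gets
\begin{equation}\label{euler}
(1+s)\sum_{n\ge2}\chi_n\frac{t^{n-2}}{(n-2)!}=(1+s)\exp\bigl(u+\partial_LG(t,1)\bigr)=\partial_t\,e^u .
\end{equation}

Let $X$ be the series of (\ref{series}). The unique solution of (\ref{ode}) is
\[
G=(1+s)L\log(1+X)-(L-1)\log(1-sLX).
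\]
Indeed, this series satisfies
\[
\exp(\nabla G)=\frac{(1+X)^{1+s}}{1-sLX},\qquad
\frac{\partial G}{\partial X}=\frac{c\,(1-sX)}{(1+X)(1-sLX)},\qquad
\frac{dt}{dX}=\frac{1-sX}{(1+X)^{2+s}} .
\]
Hence $e^u=(1+X)^{1+s}=Z$. The graded dimension of $\sH(I)$ is $(1+s)\chi_n$, and (\ref{euler}) shows that it equals that of $\sC(I)$.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{main}
The map $\ev\colon\sC\to\sH$ is an isomorphism of cooperads. In other words, the sections of $\Lambda^\bullet E\otimes\kappa$ are spanned by the products of the forms (\ref{forms}) over coloured trees, and all linear relations between these products follow from $q_{ijk}=0$ and $dq_{ijk}=0$.
\end{theorem}

\begin{proof}
The morphism is injective by Proposition \ref{inj}. The dimensions agree by Propositions \ref{dimC} and \ref{dimH}.
\end{proof}

\begin{coro}\label{basis}
The sections $f_T\vol_I^{\otimes2}$, where $T$ runs over the trees on $I$, form a basis of $H^0(\Mb_I,\kappa^2)$. Equivalently, the $f_T$ form a basis of the space of functions $f\in\CC[x_{ij}^{\pm1}]$ of weight $2n-2$ such that $f_J(\epsilon)=O(\epsilon^{2-2|J|})$ for all $J$.
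\end{coro}

\begin{proof}
This is the part of degree $n-1$ of Theorem \ref{main}. No relation involves a tree whose edges are all coloured by $b$, and the form of such a tree is $\pm f_T\vol_I$.
\end{proof}

Let $\sA(I)$ be the subalgebra of $\sF(I)$ generated by the forms (\ref{forms}). The following statement confirms the suggestion made in \cite[\S3.4]{chapoton}.

\begin{coro}\label{quotient}
The quotient of $\sA(I)$ by the monomials containing a cycle is $\sG(I)$. In particular, $\sR(I)$ is a quotient of $\sA(I)$.
\end{coro}

\begin{proof}
One must show that a linear relation between monomials which holds in $\sA(I)$ also holds in $\sG(I)$. One can assume that it has a fixed weight. Write it $\sum_\Pi h_\Pi=0$, according to the partition into connected components.

Each $h_\Pi$ is zero as a form. Otherwise, choose $\Pi$ as fine as possible with $h_\Pi\ne0$, and translate its blocks infinitely far from each other. Monomials with an edge between two blocks tend to zero and the others do not change. The limit of the relation is $h_\Pi=0$, a contradiction.

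If the weight is larger than $|I|-|\Pi|$, every monomial of $h_\Pi$ has a cycle. If it is equal, $h_\Pi$ defines an element of $\bigotimes_{J\in\Pi}\sC(J)$, which vanishes by Proposition \ref{inj}.
\end{proof}

The relations between the monomials with cycles are not determined by this argument.

\begin{question}
Is the ideal of relations of $\sA(I)$ generated by the $q_{ijk}$, the $dq_{ijk}$, the cycles coloured by $b$, and the images of these cycles by the derivation $b_{ij}\mapsto a_{ij}$?
\end{question}

\section{The dual operad}

In this section, the $12$-term relations and the relations of $\lig$ are both found in the cohomology of $\cH_I(-D)=\cK\otimes\Lambda^\bullet E$.

\subsection{Cusp forms}

Call \emph{cusp form} a section of $\cH_I$ that vanishes on $D$, and let $\sS(I)$ be the space of cusp forms. By Theorem \ref{main}, it is the common kernel in $\sC(I)$ of the maps $\Theta_J$ for $2\le|J|<|I|$.

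\begin{prop}\label{cusp}
If $|I|=3$, then $\sS(I)=0$. If $|I|=4$, the $12$-term elements $w_2$ and $w_3$ form a basis of $\sS(I)$.
\end{prop}

\begin{proof}
On $\Mb_{0,4}=\mathbb P^1$, the bundles $\cK$ and $\cK\otimes\Omega^1$ have negative degree. On the del Pezzo surface $\Mb_{0,5}$, one has $\kappa=\cK^{-1}$. So $\cK\otimes\Omega^2$ is trivial and $\cK\otimes\Omega^1$ is the logarithmic tangent bundle. The latter has no non-zero section, because the automorphism group is finite, and neither has $\cK$. Thus $\sS(I)$ has dimension $2$ for $|I|=4$.

Let $w$ be $w_2$ or $w_3$. It is invariant under permutations of $I$. If $|J|=2$, the transposition of $J$ acts by $-1$ on $\sC(J)$, so $\Theta_Jw=0$. For the same reason, when $|J|=3$ the invariants of $\sC(J)$ are cusp forms, hence zero, and again $\Theta_Jw=0$. Finally $w_3\ne0$ by Corollary \ref{basis}, and $dw_2=-w_3$.
\end{proof}

Explicitly,
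\[
\ev(w_3)=-6\,\frac{dx_{12}\,dx_{23}\,dx_{34}}{\prod_{i<j}x_{ij}} .
\]
Indeed, its coefficient multiplied by $\prod_{i<j}x_{ij}^2$ is an alternating polynomial of degree $6$, and the constant is found at the point $(0,1,2,3)$.

This completes the geometric description of $\sR(I)$. It is the algebra $\bigoplus_\Pi\bigotimes_{J\in\Pi}\sH(J)$ modulo the ideal generated by the cusp forms of $\Mb_{0,5}$.

\subsection{Generators and relations}

For $p=1$, the next lemma is a form of the rigidity of the moduli space \cite{hacking}.

\begin{lemma}\label{vanish}
One has $H^q(\Mb_I,\cK\otimes\Omega^p)=0$ for $p\ge1$ and $q\ge1$.
\end{lemma}

\begin{proof}
Keep the notation $\pi$ and $L$ of Proposition \ref{dimH}. It is standard that $\Omega^1=\pi_*(\omega_\pi\otimes L)$, and the higher direct image vanishes because $L$ is ample on the fibres. Let $Y$ be the $p$-th fibre power of the universal curve over $\Mb_I$, and let $\mathcal L$ be the product of the $p$ pullbacks of $L$. By the K\"unneth formula, the derived direct image of $\omega_Y\otimes\mathcal L$ is $\cK\otimes(\Omega^1)^{\otimes p}$.

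Locally, $Y$ is a product of a smooth variety and of normal toric varieties $y_1z_1=\dots=y_rz_r$. It is therefore Gorenstein with canonical singularities. By Kapranov \cite{kapranov}, $L$ is the pullback of $\cO(1)$ by a birational morphism to $\mathbb P^{n-1}$. So $\mathcal L$ is the pullback of an ample bundle by a generically finite map from $Y$ to $(\mathbb P^{n-1})^p$, and it is nef and big. By the Kawamata--Viehweg theorem \cite[Theorem 2.70]{km}, $\omega_Y\otimes\mathcal L$ has no higher cohomology. The lemma follows, since $\Omega^p$ is a direct summand of $(\Omega^1)^{\otimes p}$.
\end{proof}

Recall from \cite{chapoton} that $\lig$ is generated by two antisymmetric operations, of degrees $0$ and $1$. It has two relations: the Jacobi identity for the first operation, and its polarization in the direction of the second. These relations hold for the elements $a^*,b^*$ of the operad $\sC^*$, by \cite[Proposition 8]{chapoton}, since $\sG$ and $\sR$ agree on sets with at most three elements. Let $\sS_{\ge4}$ be the species of cusp forms on sets with at least four elements.

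\begin{theorem}\label{operad}
The operad $\sH^*\simeq\sC^*$ is the coproduct of $\lig$ and of the free operad on $\sS_{\ge4}^*$.
\end{theorem}

\begin{proof}
As $D$ has simple normal crossings, there is an exact sequence
\[
0\to\cH_I(-D)\to\cH_I\to\bigoplus_{\operatorname{codim}\Sigma=1}\cH_I|_\Sigma\to\bigoplus_{\operatorname{codim}\Sigma=2}\cH_I|_\Sigma\to\cdots,
\]
where $\Sigma$ runs over the closed strata. The strata of codimension $k$ correspond to the rooted trees with leaves $I$ and $k+1$ inner vertices. By Lemma \ref{boundary}, $\cH_I|_\Sigma$ is the external product of the bundles $\cH$ of these vertices. It has no higher cohomology, by Proposition \ref{dimH}. So the complex of global sections computes the cohomology of $\cK\otimes\Lambda^\bullet E$. This complex is the dual of the bar complex of $\sH^*$.

The generators of $\sH^*$ are thus dual to $H^0(\cK\otimes\Lambda^\bullet E)=\sS(I)$. By Proposition \ref{cusp}, they are $a^*$, $b^*$ and $\sS^*_{\ge4}$. The relations are dual to $H^1(\cK\otimes\Lambda^\bullet E)$. By Lemma \ref{vanish}, this is the sum of two copies of $H^1(\cK)$, in degrees $0$ and $1$. Since $\Mb_I$ is rational of dimension $n-2$, the space $H^1(\cK)$ has dimension $1$ for $n=3$ and vanishes otherwise. So there are exactly two relations, both in arity three. They must be those of $\lig$.
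\end{proof}

A composite of binary operations evaluates a section at a stratum of dimension zero. So $\lig$ is the span of these evaluations. By (\ref{blocks}), $\sG^*=\com\circ\,\sC^*$, and $\rho$ identifies $\ram=\com\circ\lig$ with the span of their products.

\subsection{The operad of unrooted trees}

Let $\tree(I)$ be the vector space with basis the trees on $I$. The composite $T\circ_\star T'$ is obtained by replacing the vertex $\star$ of $T$ by $T'$, and summing over all ways to attach the edges that ended at $\star$ to vertices of $T'$. This is a suboperad of the Kontsevich--Willwacher operad of graphs, studied in \cite{agkt}.

The coefficient of $\epsilon^{2-2|J|}$ in $(f_T)_J(\epsilon)$ is $f_{T/J}f_{T|_J}$ if $T|_J$ is connected, and zero otherwise. This rule is the transpose of insertion. So Corollary \ref{basis} identifies $\tree$ with the dual of the cooperad $H^0(\Mb_I,\kappa^2)$.

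\begin{coro}\label{free}
The operad $\tree$ is free. Its numbers of generators $\gamma_n=1,0,1,5,36,329,\dots$ in arities $n=2,3,\dots$ are given by
\[
\sum_{n\ge2}\gamma_n\frac{y^{n-1}}{(n-1)!}=1-\exp\bigl(\sqrt{1-2y}-1\bigr).
\]
It is also a cyclic operad. In particular, the action of $\mathfrak S_n$ on the span of labelled trees extends to $\mathfrak S_{n+1}$.
\end{coro}

\begin{proof}
The proof of Theorem \ref{operad} applies to $\kappa^2$, and there is no relation since $H^1(\cK\otimes\kappa)=0$. The generating series of $\tree$ is $y=v-v^2/2$, where $t=ve^{-v}$. Freeness gives $t=y-\sum\gamma_ny^n/n!$, and one has $dt/dy=e^{-v}$. This is the stated formula.

The restriction from $\kappa^2$ to $\kappa^2\boxtimes\kappa^2$ is the square of the Poincar\'e residue. It does not depend on which marked point is called $\infty$, which gives the cyclic structure.
\end{proof}

\section{On vertex algebras}

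In this section, $V=\bigoplus_{k\ge0}V_k$ is a graded vertex algebra with $V_0=\CC\mathbf 1$ and $V_1=0$. As in \cite{roitman}, it is called an OZ algebra. Neither a conformal vector nor finite dimension of the $V_k$ is required. The Moonshine module is the best known example.

Let $(u_i)_{i\in I}$ be elements of $V_2$, with $|I|=n$. The following facts are standard \cite[\S4.5]{fbz}. The component in $V_k$ of $\prod_iY(u_i,x_i)\mathbf 1$ is the expansion of an element $\Gamma^k_I$ of $V_k\otimes\CC[x_i,x_{ij}^{-1}]$. It has weight $2n-k$ and does not depend on the order of the factors. One has $\sum_i\partial_{x_i}\Gamma_I^k=\partial\,\Gamma_I^{k-1}$, where $\partial$ is the translation operator of $V$. So $\Gamma^0_I$ and $\Gamma^2_I$ depend only on the differences $x_{ij}$. Finally, associativity says that the substitution (\ref{subst}) transforms $\Gamma^k_I$ into
\begin{equation}\label{assoc}
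\sum_{\ell\ge0}\epsilon^{\ell-2|J|}\,\Gamma^k_{I/J}\bigl(u_\star=\Gamma^\ell_J\bigr),
\end{equation}
where the vector $\Gamma_J^\ell$ is inserted at the point $x_\star$.

The connected correlation functions $\Psi_I$, with values in $V_2$, are defined recursively by
\[
\Gamma^2_I=\sum_{J\subset I}\Psi_J\,\Gamma^0_{I\setminus J}.
\]
For instance $\Psi_{\{1\}}=u_1$ and $\Psi_{\{1,2\}}=(u_1)_{(1)}u_2/x_{12}^2$. The numerator is the Griess product.

\begin{theorem}\label{vertex}
There are unique multilinear operations $m_T$ on $V_2$, indexed by trees, such that
\begin{equation}\label{expansion}
\Psi_I=\sum_Tm_T\bigl((u_i)_{i\in I}\bigr)\,f_T .
\end{equation}
They make $V_2$ an algebra over the operad $\tree$. Conversely, every algebra over $\tree$ is obtained in this way from an OZ algebra.
\end{theorem}

\begin{proof}
Take commuting variables $t_i$ of square zero, and put $\Gamma^k=\sum_{K\subset I}\Gamma^k_K\prod_{i\in K}t_i$. Define $\Psi$ likewise, so that $\Psi=\Gamma^2/\Gamma^0$. Fix a non-empty $J\subset I$, and mark with a prime the series attached to $J$. Apply (\ref{subst}) and multiply $t_j$ by $\epsilon^2$ for $j\in J$. The term $\ell=1$ is absent from (\ref{assoc}). So, modulo $\epsilon^3$, the series $\Gamma^k$ becomes $\Gamma'^{\,0}$ times the series $\Gamma^k$ of the set $I/J$, taken with $u_\star=\Psi'$ and $t_\star=\epsilon^2$. The factor $\Gamma'^{\,0}$ cancels in $\Psi$. Taking the coefficient of $\prod_{i\in I}t_i$ gives
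\begin{equation}\label{factor}
(\Psi_I)_J(\epsilon)=\epsilon^{2-2|J|}\Bigl(\Psi_{I/J}\bigl(u_\star=\Psi_J\bigr)+O(\epsilon)\Bigr).
\end{equation}
By Corollary \ref{basis}, the expansion (\ref{expansion}) exists and is unique. Comparing the coefficients of $f_Tf_{T'}$ in (\ref{factor}) gives $m_{T\circ_\star T'}=m_T\circ_\star m_{T'}$.

For the converse, the vertex algebra is rebuilt from its correlation functions, a method also used in \cite{roitman}. Let $A$ be an algebra over $\tree$. Define $\Psi_I$ by (\ref{expansion}), so that (\ref{factor}) holds. Let $\mathcal M$ be the tensor algebra on symbols $u_{(m)}$, linear in $u\in A$, for $m\in\ZZ$. Give $u_{(m)}$ the conformal weight $1-m$ and put $u(x)=\sum_mu_{(m)}x^{-m-1}$. Define a linear map $\mu\colon\mathcal M\to A$ by $\mu(1)=0$ and
\[
\mu\bigl(u_1(x_1)\cdots u_n(x_n)\bigr)=\Psi_{\{1,\dots,n\}},
\]
expanded for $|x_1|\gg\dots\gg|x_n|$. It vanishes outside conformal weight $2$, and $\mu(u_{(-1)})=u$. Let $\mathcal N$ be the graded left ideal of the $w\in\mathcal M_+$ such that $\mu(\mathcal Mw)=0$, and put $V=\mathcal M/\mathcal N$.

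Apply (\ref{factor}) to a final segment $J$ of $\{1,\dots,n\}$, with $x_\star=0$. It shows that a non-empty word $w$ of conformal weight less than $2$ is in $\mathcal N$. If $w$ has conformal weight $2$, it shows that $w-\mu(w)_{(-1)}$ is in $\mathcal N$. Hence $V_k=0$ for $k<0$ and $k=1$, the space $V_0$ is spanned by the class $\mathbf 1$ of $1$, and $\mu$ identifies $V_2$ with $A$. In particular, each $u(x)$ is a field on $V$, and $u(x)\mathbf 1=u+O(x)$.

The functions $\Psi_I$ are symmetric and have at most double poles along $x_i=x_j$. So $(x-y)^2[u(x),v(y)]=0$ on $V$. Let $\partial$ be the derivation of $\mathcal M$ given by $\partial u_{(m)}=-mu_{(m-1)}$. Translation invariance of the $f_T$ gives $\mu\partial=0$. Therefore $\partial$ preserves $\mathcal N$, and on $V$ one has $\partial\mathbf 1=0$ and $[\partial,u(x)]=u'(x)$.

The fields $u(x)$ are thus creative, translation covariant and mutually local, and their modes generate $V$ from $\mathbf 1$. By the existence theorem \cite[Theorem 4.5]{kac}, they define a vertex algebra structure on $V$. It is an OZ algebra with $\Gamma^0_I=0$ for non-empty $I$, so its connected correlation functions are the given $\Psi_I$.
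\end{proof}

By Corollary \ref{free}, the first operation that is not a combination of Griess products has four inputs. It is dual to the cusp form $w_3$, and may be compared with the antisymmetric form in five variables that occurs in Matsuo's trace formulas \cite{matsuo}. The expression that is set to zero in $\sR$ therefore measures the first piece of structure of $V_2$ which is not given by its product.

\end{document}
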